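\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\grad}{grad}

\title[A short proof of the regular projection theorem]{A short proof of the regular projection theorem in polynomially bounded o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oudrane's theorem that a set $X\subset\R^n$ of dimension less than $n$, definable in a polynomially bounded o-minimal structure, admits a finite set of regular projections in Mostowski's sense. Only textbook o-minimality and calculus are used. The proof also shows that $n+1$ generic projections are enough, and an example shows that this number cannot be lowered.
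\end{abstract}
\maketitle

\begin{center}
\textbf{Introduction}
\end{center}

Regular projections were introduced by Mostowski \cite{MS} in complex analytic geometry. Parusi\'nski carried them over to compact subanalytic subsets of $\R^n$, for which $n+1$ generic projections suffice, and used them to construct Lipschitz stratifications \cite{Pa1,Pa3} and regular covers \cite{Pa2}. For o-minimal structures, Nguyen obtained regular projections after a bi-Lipschitz change of coordinates (see the introduction of \cite{O}). Oudrane then proved the theorem itself in every polynomially bounded structure \cite[Theorem 2.18]{O}, and showed that it fails in the other o-minimal structures, where a weak version survives.

To our knowledge, Oudrane's proof is the only one in this generality. It derives the weak version from a transversality theorem and a lemma of Nguyen on boxes. The gradient bound is then established along curves, by means of Miller's piecewise uniform asymptotics \cite{Mi} and a derivative estimate for bounded families. It is extended to all points by curve selection, an induction on the number of variables and a compactification.

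In this paper we replace these steps by two observations. The first is a dimension count, which produces the directions and a uniform aperture for the cones at the same time (Lemma~\ref{count}). The second is that a function whose logarithmic derivative is monotone, and large at one point, must vary by an exponentially large factor. The definition of polynomial boundedness rules this out in a definable family (Lemmas~\ref{growth} and~\ref{gradient}). No result of \cite{O} is used. The outcome, Theorem~\ref{main}, is Oudrane's theorem with the further conclusion that $n+1$ generic projections suffice. The same holds for the weak version in any o-minimal structure, which answers Questions 1 and 2 of \cite{O}.

Several ingredients have earlier sources. Lemma~\ref{count} is a general position argument of the usual kind, and plays the role of Nguyen's lemma \cite[Lemma 2.4]{O}. Lemma~\ref{finite} is the classical good directions lemma \cite[Chapter 7, \S4]{VD}, whose standard proof we include. Gradient estimates like that of Lemma~\ref{gradient} are known in the theory of Lipschitz stratifications, where they rest on the model theory of valued fields (Halupczok and Yin \cite[\S2.2]{HY}) or on the preparation theorem of \cite{DS} (see Nguyen and Valette \cite{NV}). Our direct proof combines the monotone derivative argument familiar from the Yomdin--Gromov lemma \cite{G} with the passage to an infimum found in proofs of \L{}ojasiewicz inequalities (see \cite{DM}).

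\section{Definitions and notation}

\subsection{Notation}
We fix $n\geq 2$ and put $m=n-1$. (For $n=1$ the set $X$ is finite and both theorems below are trivial.)
\begin{itemize}
\item $\R^*=\R\setminus\{0\}$, and $e_1,\dots,e_m$ is the standard basis of $\R^m$.
\item $B(v,r)$ and $\overline B(v,r)$ are the open and closed Euclidean balls in $\R^m$.
\item For $v\in\R^m$, the map $\pi_v:\R^n\to\R^m$ is the projection along $(v,1)$.
\item The fibres of a set $A\subset\R^n\times\R^k$ are the sets $A_x=\{y:(x,y)\in A\}$, $x\in\R^n$.
\item For a function $f(x,v)$ with $x\in\R^n$ and $v\in\R^m$, we write $f_x=f(x,\cdot)$ and $\partial_jf=\partial f/\partial v_j$.
\end{itemize}

\subsection{O-minimal structures}
Throughout, \emph{definable} refers to a fixed o-minimal structure on $(\R,+,\cdot)$. The structure is \emph{polynomially bounded} if every definable $h:\R\to\R$ satisfies $|h(s)|\leq s^N$ for some integer $N$ and all large $s$. We use the following basic facts, valid in every o-minimal structure \cite[Chapters 4 and 6]{VD}.
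\begin{itemize}
\item A definable $A\subset\R^k$ has empty interior if and only if $\dim A<k$, and $\dim\overline A=\dim A$.
\item The dimension of a finite union is the maximum of the dimensions, and that of a product is their sum. Definable maps do not increase dimension, and injective ones preserve it.
\item If $A\subset\R^n\times\R^k$ is definable and $\dim A_x\leq d$ for all $x$, then $\dim A\leq n+d$.
\item (Definable choice.) In a definable family of nonempty sets, one can select a point of each set as a definable function of the parameter.
\end{itemize}

\subsection{Cell decomposition}
We refer to \cite[Chapters 3 and 7]{VD} or \cite{Co}. Given an integer $p\geq1$ and finitely many definable subsets of $\R^k$, there is a $C^p$ cell decomposition of $\R^k$ \emph{compatible} with them, meaning that each of them is a union of cells. One may also require a given definable map to be $C^p$ on each cell of its domain. The projections of the cells form a cell decomposition of $\R^{k-1}$. The cells above a cell $D\subset\R^{k-1}$ are the graphs of finitely many definable $C^p$ functions $\phi_1<\dots<\phi_q$ on $D$, and the bands into which these graphs cut $D\times\R$.

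The nonempty fibres of a cell $D\subset\R^n\times\R^m$ are cells of one and the same dimension. So either all the $D_x$ are open in $\R^m$, and we call $D$ \emph{wide}, or all the $D_x$ have dimension less than $m$. In particular, $D$ is wide as soon as one of its fibres contains a ball.

\section{Regular projection theorem}

From now on $X\subset\R^n$ is a definable set with $\dim X<n$, and $p\geq1$ is an integer. For $x\in\R^n$, $v\in\R^m$ and $\varepsilon>0$, consider the cone
\[
C_\varepsilon(x,v)=\{x+t(w,1)\;:\;t\in\R^*,\ w\in B(v,\varepsilon)\}.
\]

\begin{defi}[{\cite[Definition 2.1]{O}}]\label{def}
The projection $\pi_v$ is \emph{$(\varepsilon,p)$-weak regular} at $x$ with respect to $X$ when the following two conditions hold.
\begin{itemize}
\item[(1)] The restriction of $\pi_v$ to $X$ is finite, that is, its fibres are finite.
\item[(2)] There are $l\geq0$ and $C^p$ functions $f_1,\dots,f_l:B(v,\varepsilon)\to\R^*$ such that
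\[
X\cap C_\varepsilon(x,v)=\bigsqcup_{k=1}^l\{x+f_k(w)(w,1)\;:\;w\in B(v,\varepsilon)\}.
\]
\end{itemize}
It is \emph{$(\varepsilon,C,p)$-regular} at $x$ when, in addition,
\begin{itemize}
\item[(3)] $\|\grad f_k\|\leq C|f_k|$ on $B(v,\varepsilon)$ for $k=1,\dots,l$.
\end{itemize}
\end{defi}

\subsection{Weak version in arbitrary o-minimal structures}

\begin{thm}\label{weak}
For every $(v_0,\dots,v_n)$ in some definable open dense subset of $(\R^m)^{n+1}$, there is $\varepsilon>0$ such that at each $x\in\R^n$ one of $\pi_{v_0},\dots,\pi_{v_n}$ is $(\varepsilon,p)$-weak regular with respect to $X$.
\end{thm}

The proof consists of three lemmas. The first two deal with conditions (1) and (2), and the third chooses the directions.

\begin{lem}\label{finite}
The set $E$ of those $v\in\R^m$ for which $\pi_v|_X$ is not finite is definable, and $\dim E<m$.
\end{lem}

\begin{proof}
By o-minimality, $v\in E$ if and only if there are $a\in\R^n$ and $\delta>0$ such that $a+t(v,1)\in X$ for $0<t<\delta$. Hence $E$ is definable, and we can choose $a=a(v)$ and $\delta=\delta(v)$ definably. If $\dim E=m$, these functions are $C^1$ on a nonempty open set $U\subset E$. The map
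\[
(v,t)\longmapsto a(v)+t(v,1)
\]
sends the open set $\{(v,t):v\in U,\ 0<t<\delta(v)\}$ into $X$. Its Jacobian matrix has columns $\partial_ja(v)+t(e_j,0)$, $j=1,\dots,m$, and $(v,1)$. For fixed $v\in U$ the determinant is a monic polynomial of degree $m$ in $t$, so it is nonzero for some $t$ with $0<t<\delta(v)$. By the inverse function theorem $X$ has an interior point, a contradiction.
\end{proof}

\begin{lem}\label{branches}
There are a cell decomposition $\mathcal C$ of $\R^n\times\R^m$ and, for each wide $D\in\mathcal C$, a finite set $\mathcal F_D$ of definable $C^p$ functions $D\to\R^*$, such that whenever $B(v,\varepsilon)\subset D_x$ we have
\begin{equation}\label{graphs}
X\cap C_\varepsilon(x,v)=\bigsqcup_{f\in\mathcal F_D}\{x+f_x(w)(w,1)\;:\;w\in B(v,\varepsilon)\}.
\end{equation}
\end{lem}

\begin{proof}
Take a $C^p$ cell decomposition of $\R^n\times\R^m\times\R$ compatible with
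\[
Y=\{(x,w,t)\;:\;t\neq0,\ x+t(w,1)\in X\},
\]
and let $\mathcal C$ be its projection to $\R^n\times\R^m$. For each $x$, the map $(w,t)\mapsto x+t(w,1)$ is injective on $\R^m\times\R^*$ and sends $Y_x$ into $X$. So $\dim Y_x<n$, and $Y_x$ has empty interior. It follows that $Y$ contains no band above a wide cell $D$. The part of $Y$ above $D$ is therefore a finite, possibly empty, disjoint union of graphs of definable $C^p$ functions $D\to\R^*$. Let $\mathcal F_D$ be the set of these functions. Applying the injective map above to the graphs of the $f_x$ over $B(v,\varepsilon)$ gives \eqref{graphs}.
\end{proof}

\begin{lem}\label{count}
Let $\mathcal C$ be any cell decomposition of $\R^n\times\R^m$. There is a definable open dense set $G(\mathcal C)\subset(\R^m)^{n+1}$ with the following property. For each $(v_0,\dots,v_n)\in G(\mathcal C)$ there is $r>0$ such that, for every $x\in\R^n$,
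\[
B(v_i,r)\subset D_x\quad\text{for some $i$ and some wide $D\in\mathcal C$.}
\]
\end{lem}

\begin{proof}
Let $Z$ be the union of the cells that are not wide, so that $\dim Z_x\leq m-1$ for all $x$. Put
\[
W=\bigcup_{x\in\R^n}(Z_x)^{n+1}\subset(\R^m)^{n+1}.
\]
This is a projection of the definable set whose fibre at $x\in\R^n$ is $(Z_x)^{n+1}$. Hence $W$ is definable and
\[
\dim\overline W=\dim W\leq n+(n+1)(m-1)<(n+1)m.
\]
We let $G(\mathcal C)$ be the complement of $\overline W$.

Given $(v_0,\dots,v_n)\in G(\mathcal C)$, choose $r>0$ such that $B(v_0,r)\times\dots\times B(v_n,r)$ misses $W$. For every $x$ this product misses $(Z_x)^{n+1}$, so some $B(v_i,r)$ misses $Z_x$. That ball is covered by the disjoint open sets $D_x$, where $D$ runs over the wide cells. Being connected, it lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $\mathcal C$ be given by Lemma~\ref{branches}. By Lemmas~\ref{finite} and~\ref{count}, the set $G(\mathcal C)\cap(\R^m\setminus\overline E)^{n+1}$ is definable, open and dense. For $(v_0,\dots,v_n)$ in this set, let $\varepsilon$ be the number $r$ of Lemma~\ref{count}. Every $\pi_{v_i}$ satisfies (1), and at each $x$ one of them satisfies (2) by \eqref{graphs}.
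\end{proof}

\subsection{Counterexample with $n$ projections}
This example is not needed in the sequel. It shows that $n$ projections never suffice when $X$ is the unit sphere of $\R^n$, even for weak regularity.

Let $v_1,\dots,v_n\in\R^m$ and put $u_i=(v_i,1)/\|(v_i,1)\|$. Choose a unit vector $z$ orthogonal to $u_2-u_1,\dots,u_n-u_1$; if all the $u_i$ coincide, choose it orthogonal to $u_1$. Then $a=\langle z,u_i\rangle$ does not depend on $i$, and $|a|<1$. The point $x=z/\sqrt{1-a^2}$ satisfies $\|x\|^2-\langle x,u_i\rangle^2=1$, so all the lines $x+\R u_i$ are tangent to $X$.

Each of these tangents is a limit of secants through $x$, and such a secant meets $X\setminus\{x\}$ in one point more than the tangent does. Under condition (2), however, all lines through $x$ with direction close to $u_i$ would meet $X\setminus\{x\}$ in exactly $l$ points. So no $\pi_{v_i}$ is weak regular at $x$.

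\subsection{The theorem in polynomially bounded structures}
We now assume that the structure is polynomially bounded. This hypothesis enters only through the next lemma. The functions $\exp$ and $\ln$ serve below to state and check inequalities, and never to define a set.

\begin{lem}\label{growth}
If $\alpha,\beta:S\to\R$ are definable functions and $e^{\alpha}\leq\beta$ on $S$, then $\alpha$ is bounded above.
\end{lem}

\begin{proof}
Otherwise $h(s)=\inf\{\beta(z):z\in S,\ \alpha(z)\geq s\}$ is a definable function $\R\to\R$ with $h(s)\geq e^s$ for all $s$. This contradicts polynomial boundedness.
\end{proof}

\begin{lem}\label{gradient}
Let $D\subset\R^n\times\R^m$ be a wide cell, and let $f:D\to\R^*$ be a definable function such that every $f_x$ is $C^2$. Suppose that for each $j$ the function $\partial_j(\partial_jf/f)$ is everywhere $\geq0$ or everywhere $\leq0$ on $D$. Then there is $K>0$ such that, for all $x$, $v$ and $r>0$,
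\[
\overline B(v,r)\subset D_x\quad\Longrightarrow\quad\|\grad f_x(v)\|\leq\frac Kr\,|f_x(v)|.
\]
\end{lem}

\begin{proof}
Fix $j$. On the definable set $S=\{(x,v,r):r>0,\ \overline B(v,r)\subset D_x\}$ consider the definable functions
\[
\alpha(x,v,r)=r\left|\frac{\partial_jf(x,v)}{f(x,v)}\right|,
\qquad
\beta(x,v,r)=\frac{\max_{\overline B(v,r)}|f_x|}{\min_{\overline B(v,r)}|f_x|}.
\]
It is enough to bound $\alpha$. Take $(x,v,r)\in S$ and put $u(t)=\ln|f_x(v+te_j)|$ for $|t|\leq r$. By hypothesis $u''$ does not change sign, so $u'$ is monotone. Hence $|u'|\geq|u'(0)|$ throughout one of the intervals $[-r,0]$ and $[0,r]$. The mean value theorem on that interval gives, for the corresponding sign,
\[
\alpha(x,v,r)=r|u'(0)|\leq|u(\pm r)-u(0)|\leq\ln\beta(x,v,r).
\]
Thus $e^\alpha\leq\beta$ on $S$, and Lemma~\ref{growth} applies.
\end{proof}

\begin{thm}\label{main}
Let $X\subset\R^n$ be definable in a polynomially bounded o-minimal structure, with $\dim X<n$, and let $p\geq1$ be an integer. There is a definable open dense set $G\subset(\R^{n-1})^{n+1}$ with the following property. For every $(v_0,\dots,v_n)\in G$ there are $\varepsilon>0$ and $C>0$ such that at each $x\in\R^n$ one of $\pi_{v_0},\dots,\pi_{v_n}$ is $(\varepsilon,C,p)$-regular with respect to $X$.
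\end{thm}

\begin{proof}
We may assume $p\geq2$. Let $\mathcal C$ and the sets $\mathcal F_D$ be given by Lemma~\ref{branches}. Choose a cell decomposition $\mathcal C'$ of $\R^n\times\R^m$ compatible with the cells of $\mathcal C$ and with the finitely many definable sets
\[
\{(x,v)\in D\;:\;\partial_j(\partial_jf/f)(x,v)>0\},\qquad D\in\mathcal C\text{ wide},\quad f\in\mathcal F_D,\quad 1\leq j\leq m.
\]
Each wide cell $D'\in\mathcal C'$ lies in a wide cell $D\in\mathcal C$, and Lemma~\ref{gradient} applies to $f|_{D'}$ for every $f\in\mathcal F_D$. Let $K>0$ be a constant that works for all these finitely many restrictions.

Put $G=G(\mathcal C')\cap(\R^m\setminus\overline E)^{n+1}$, which is definable, open and dense by Lemmas~\ref{finite} and~\ref{count}. Given $(v_0,\dots,v_n)\in G$, take $r$ from Lemma~\ref{count}, applied to $\mathcal C'$, and set
\[
\varepsilon=r/2,\qquad C=K/\varepsilon.
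\]

Let $x\in\R^n$. There are $i$ and a wide cell $D'\in\mathcal C'$ with $B(v_i,2\varepsilon)\subset D'_x$. Let $D$ be the cell of $\mathcal C$ containing $D'$. Condition (1) of Definition~\ref{def} holds for $\pi_{v_i}$ because $v_i\notin E$. Condition (2) holds by \eqref{graphs}, with the functions $f_x$, $f\in\mathcal F_D$. Finally, for $w\in B(v_i,\varepsilon)$ we have $\overline B(w,\varepsilon)\subset D'_x$, so that
\[
\|\grad f_x(w)\|\leq\frac K\varepsilon\,|f_x(w)|=C\,|f_x(w)|\qquad\text{for all }f\in\mathcal F_D.
\]
This is condition (3).
\end{proof}

\end{document}
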